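\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\sB{{\mathcal B}}\def\sE{{\mathcal E}}\def\sF{{\mathcal F}}
\def\sS{{\mathcal S}}\def\sT{{\mathcal T}}
\def\eps{\varepsilon}\def\vt{\vartheta}\def\1{{\bf 1}}
\def\oD{\overline D}\def\rY{\overline Y}\def\rp{\overline p}
\allowdisplaybreaks

\begin{document}
\title[Heat kernel estimates with general boundary decay]
{Heat kernel estimates for Dirichlet forms with general boundary decay in fat open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp two-sided heat kernel estimates for symmetric jump processes in bounded or
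unbounded fat open sets. The jump kernel is $\sB(x,y)|x-y|^{-d-\alpha}$, where $\sB$ is
comparable to an arbitrary increasing doubling function of the two relative distances to the
boundary. We assume no smoothness and no relation between scaling indices.

The heat kernel of the conservative process is comparable to a finite convolution power of a
regularized jump kernel, which we compute. The number of jumps needed is finite for each
weight but unbounded over all weights, so the known two-jump estimate fails in general.

For every killing potential of at most critical size, we estimate the killed heat kernel
sharply in terms of survival probabilities. The approximate factorization holds under an
integral condition on the weight. For the weights studied earlier, this condition is also
necessary for the factorization to hold for all such potentials.
\end{abstract}
\maketitle
\tableofcontents

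\section{Introduction and main results}

This paper concerns purely discontinuous symmetric Markov processes in an open set
$D\subset\R^d$ whose jump kernel $J(x,y)=\sB(x,y)|x-y|^{-d-\alpha}$, $0<\alpha<2$, may vanish
at $\partial D$. When $\sB\asymp1$, the conservative heat kernel is comparable to
$$p_\alpha(t,x,y):=t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},$$
which describes a single large jump \cite{CK03}. In that case killed heat kernels in fat sets
are known to factorize approximately into the unkilled kernel and two survival probabilities,
see \cite{BGR10,CKSV20}.

Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV22} treated degenerate kernels in the half-space,
for homogeneous and horizontally translation invariant $\sB$ comparable to a product of powers
and logarithms. They found that two jumps can be more likely than one, and they proved the
factorization for multiples of the potential $x_d^{-\alpha}$. The strongest results we know of
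are in their paper \cite{CKSV25}, which builds on \cite{CKSV24}. There $\sB$ is comparable to
a product of two $O$-regularly varying functions $\Phi_1,\Phi_2$ and a slowly varying one. The
set $D$ is bounded and Lipschitz in the conservative case. In the killed case $D$ is bounded
and $C^{1,1}$, and $\sB$ and the potential must have precise boundary asymptotics. The
two-sided small time estimates of \cite{CKSV25} involve at most two jumps. They require the
upper and lower Matuszewska indices of $\Phi_1$ to satisfy $\beta_1^*<\alpha+\beta_1$, an
assumption which those authors believe to be essential for estimates of that type. Kernels
that blow up at the boundary are studied in \cite{CKSV25b,CKSV26} and are not considered here.

We remove the product structure, the index condition and all the smoothness assumptions. Both
the two-jump estimate and the factorization turn out to be false in this generality, and we
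find the estimates that replace them.

Let $d\ge1$ and let $D\subsetneq\R^d$ be non-empty and open. Put
$\delta(x):={\rm dist}(x,\partial D)$, $R_D:={\rm diam}(D)\in(0,\infty]$ and
$D_r:=\{x\in D:\delta(x)\ge r\}$. Radii and times are always finite. We assume throughout the
following hypotheses.

\medskip\noindent
{\bf (A1)} There is $\vt\in(0,1)$ such that for all $x\in\oD$ and $0<r\le R_D$, the set
$D\cap B(x,r)$ contains a ball $B(x_r,\vt r)$.

\smallskip\noindent
{\bf (A2)} $\Psi:(0,\infty)^2\to(0,\infty)$ is a symmetric Borel function with
$\Psi(u,v)=\Psi(u\wedge1,v\wedge1)$, and there are $C\ge1$, $\gamma\ge0$ such that
$$C^{-1}\Psi(u,v)\le\Psi(\lambda u,v)\le C\lambda^\gamma\Psi(u,v),\qquad u,v>0,\ \lambda\ge1.$$

\noindent
{\bf (A3)} $\sB$ is a symmetric Borel function on $D\times D$, and
$\sB(x,y)\asymp\Psi\big(\frac{\delta(x)}{|x-y|},\frac{\delta(y)}{|x-y|}\big)$.

\medskip
Condition {\bf (A1)} holds for bounded Lipschitz sets, domains above Lipschitz graphs,
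exteriors of bounded Lipschitz sets and the von Koch snowflake. It does not require
connectedness. Set $\phi(u):=\Psi(u,1)$ and $\Psi_R(a,b):=\Psi(a/R,b/R)$. Let
$\beta\in[0,\gamma]$ be the supremum of all $b\ge0$ for which
\begin{equation}\label{e:beta}
\Psi(su,v)\le C(b)\,s^b\,\Psi(u,v),\qquad 0<s\le1,\quad 0<u\le v\le1.
\end{equation}
The weights in \cite{CKSV22,CKSV25} satisfy {\bf (A2)}, and for them $\beta=\beta_1$.

Let
$$\sE(f,g):=\frac12\int_D\int_D(f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,$$
and let $\overline\sF$ be the $\sE_1$-closure of ${\rm Lip}_c(\oD)$. Since $\sB$ is bounded,
$(\sE,\overline\sF)$ is a regular Dirichlet form on $L^2(\oD)$. We denote its Hunt process by
$\rY$. For $t>0$ and $x,y\in\oD$, write
$$\rho:=t^{1/\alpha},\qquad\delta_t(x):=\delta(x)+\rho,\qquad R=R_t(x,y):=|x-y|+\rho,$$
and define the regularized jump kernel
$$k_t(x,y):=\frac{t}{R^{d+\alpha}}\,\Psi_R(\delta_t(x),\delta_t(y)).$$
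Let $f*g(x,y):=\int_Df(x,z)g(z,y)dz$, and let $k_t^{*n}$ be the $n$-th power of $k_t$ under
$*$. A jump away from the boundary is described by the operator
$$\sT F(a):=t\int_a^\infty\phi(a/r)F(r)\frac{dr}{r^{1+\alpha}}.$$
We write $\sT_1,\sT_2$ for its action on the first and second variable.

\begin{thm}\label{t:1}
The process $\rY$ can be refined to a conservative Feller and strong Feller process on $\oD$
with a jointly continuous heat kernel $\rp$. Let $m\ge0$ be an integer with
$(m+1)\alpha+\beta>\gamma$. Then for all $0<t\le R_D^\alpha$ and $x,y\in\oD$,
\begin{equation}\label{e:main}
\rp(t,x,y)\asymp\frac{t}{R^{d+\alpha}}\sum_{i,j=0}^m
(\sT_1^i\sT_2^j\Psi_R)(\delta_t(x),\delta_t(y))\asymp k_t^{*(2m+1)}(x,y).
\end{equation}
\end{thm}

The $(i,j)$ term corresponds to $i$ jumps away from the boundary near $x$, one long jump, and
$j$ jumps towards the boundary near $y$. The next theorem says when two jumps suffice. Consider
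the condition
\begin{equation}\label{e:T}
\int_u^v\Big(\frac ur\Big)^\alpha\phi\Big(\frac ur\Big)\Psi(r,v)\frac{dr}r\le C\Psi(u,v),
\qquad0<u\le v\le1.
\end{equation}

\begin{thm}\label{t:2}
(i) If \eqref{e:T} holds, then for all $0<t\le R_D^\alpha$ and $x,y\in\oD$, with
$a=\delta_t(x)$ and $b=\delta_t(y)$,
\begin{equation}\label{e:two}
\rp(t,x,y)\asymp\frac t{R^{d+\alpha}}\bigg[\Psi_R(a,b)+t\int_{a\vee b}^\infty
\Big(\phi\Big(\frac ar\Big)\Psi_R(r,b)+\phi\Big(\frac br\Big)\Psi_R(a,r)\Big)
\frac{dr}{r^{1+\alpha}}\bigg].
\end{equation}
(ii) If $\Psi(u,v)=\Phi_1(u\wedge v)\Phi_2(u\vee v)$, then \eqref{e:T} is also necessary for
\eqref{e:two}.

\noindent
(iii) For every $n\ge1$ there is a weight $\Psi(u,v)=\phi(u\wedge v)$ satisfying {\bf (A2)}
such that, for every $D$ satisfying {\bf (A1)} and every $t_0>0$, the ratio
$\rp(t,x,y)/k_t^{*n}(x,y)$ is unbounded on $(0,t_0)\times D\times D$.
\end{thm}

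For the weights of \cite{CKSV25}, the integrand in \eqref{e:T} is at most
$C(u/r)^{\alpha+\beta_1-\beta_1^*-\eps}\Psi(u,v)$ for any $\eps>0$. So their index condition
implies \eqref{e:T}, and (i) extends \cite[Theorem 1.2]{CKSV25} to fat sets. Part (iii) with
$n=2$ confirms that the index condition cannot be dropped from that theorem.

\begin{remark}\label{r:four}
Let $L(s):=\log(e+s)$. The weight of \cite{CKSV22} is
$$\Psi(u,v)=u^{\beta_1}v^{\beta_2}L^{\beta_3}(v/u)L^{\beta_4}(1/v),\qquad u\le v\le1,$$
where $\beta_i\ge0$, $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. It satisfies
\eqref{e:T}. With $u=(a\wedge b\wedge R)/R$ and $v=((a\vee b)\wedge R)/R$, the bracket in
\eqref{e:two} is comparable to
$$\Psi(u,v)+\frac t{R^\alpha}(uv)^{\beta_1}\int_v^2s^{\beta_2-\beta_1-\alpha}
L^{\beta_3}(s/u)L^{\beta_3}(s/v)L^{\beta_4}(1/s)\frac{ds}s.$$
If $\beta_2<\alpha+\beta_1$, the second term is at most $C\Psi(u,v)$. If
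$\beta_2>\alpha+\beta_1$, the integral is comparable to $L^{\beta_3}(1/u)L^{\beta_3}(1/v)$. If
$\beta_2=\alpha+\beta_1$, it is comparable to $L^{\beta_3}(1/u)L^{\beta_3+\beta_4+1}(1/v)$.
Thus the three estimates of \cite[Theorem 1.2(i)--(iii)]{CKSV22} hold in every set satisfying
{\bf (A1)}.
\end{remark}

We turn to killed processes. Let $\kappa$ be any Borel function on $D$ such that

\medskip\noindent
{\bf (K)}\quad $0\le\kappa(x)\le C\delta(x)^{-\alpha}$ for all $x\in D$.

\medskip\noindent
Let $Y^\kappa$ be $\rY$ killed upon hitting $\partial D$ and at rate $\kappa$. Its Dirichlet
form is the closure of $\sE(f,f)+\int_D\kappa f^2$ on $C_c^\infty(D)$, see
\cite[Sections 4.4 and 6.1]{FOT}. Let $\zeta$ be its lifetime, $h(t,x):=\P_x(\zeta>t)$, and
$$\pi_t(x,z):=\frac1{R^{d+\alpha}}\int_0^th(s,x)\,\Psi_R(\delta_s(x),\delta_t(z))\,ds,
\qquad R=R_t(x,z).$$

\begin{thm}\label{t:3}
Under {\bf (K)}, $Y^\kappa$ has a jointly continuous heat kernel $p^\kappa$ on
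$(0,\infty)\times D\times D$. For all $0<t\le R_D^\alpha$ and $x,y\in D$,
\begin{equation}\label{e:killed}
p^\kappa(t,x,y)\asymp\int_D\int_D\pi_t(x,z)\,\rp(t,z,w)\,\pi_t(y,w)\,dz\,dw,
\end{equation}
and
\begin{equation}\label{e:sandwich}
c\,h(t,x)h(t,y)\,\rp(t,x,y)\le p^\kappa(t,x,y)\le C\,h(t,x)h(t,y)\,p_\alpha(t,x,y).
\end{equation}
\end{thm}

The approximate factorization is the estimate
\begin{equation}\label{e:fact}
p^\kappa(t,x,y)\asymp\P_x(\zeta>t)\,\P_y(\zeta>t)\,\rp(t,x,y),
\qquad0<t\le R_D^\alpha,\ x,y\in D.
\end{equation}

\begin{thm}\label{t:4}
(i) Assume {\bf (K)}. Then \eqref{e:fact} holds if, for some $q\in[0,\alpha+\beta)$,
\begin{equation}\label{e:q}
h(s,x)\le C(t/s)^{q/\alpha}h(t,x),\qquad0<s\le t\le R_D^\alpha,\ x\in D.
\end{equation}
(ii) If
\begin{equation}\label{e:div}
\int_0^1\phi(u)\,u^{-1-\beta}\,du=\infty,
\end{equation}
then \eqref{e:q} and \eqref{e:fact} hold for every $\kappa$ satisfying {\bf (K)}.

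\noindent
(iii) Suppose that \eqref{e:T} holds, and that $\beta$ is the lower Matuszewska index of
$\phi$, that is, the supremum of all $b$ for which \eqref{e:beta} holds with $v=1$. If
\eqref{e:div} fails, then \eqref{e:fact} fails for $\kappa=\lambda\delta^{-\alpha}$ for all
large $\lambda$.
\end{thm}

The weights in Remark \ref{r:four} satisfy \eqref{e:div}. Hence the factorization in
\cite[Theorem 1.3]{CKSV22} holds in all sets satisfying {\bf (A1)}, for measurable $\sB$ and
for all potentials satisfying {\bf (K)}. The first two assumptions in (iii) hold for all the
weights of \cite[Theorem 1.2]{CKSV25}, so for those weights \eqref{e:div} is the exact
criterion. For example, let $\Psi(u,v)=\phi(u\wedge v)$ with $\phi(u)=u^\beta\log^{-p}(e/u)$
on $(0,1]$ and $\beta>0$. Then \eqref{e:fact} holds for all $\kappa$ if and only if $p\le1$.

The potentials in \cite{CKSV22,CKSV25} are those for which
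$h(t,x)\asymp(1\wedge\delta(x)/\rho)^q$ with $q<\alpha+\beta$, which is the situation of (i).
We do not compute $h$. As those papers show, its decay rate is not determined by the
comparability classes of $\sB$ and $\kappa$.

\begin{remark}
Let $D$ be bounded and $t\ge T:=R_D^\alpha$. Since $\rp(T,\cdot,\cdot)\asymp1$, the semigroup
property gives $\rp(t,x,y)\asymp1$. By \eqref{e:sandwich},
$p^\kappa(T,x,y)\asymp h(T,x)h(T,y)$. Hence the ground state $\varphi_1$ of $Y^\kappa$, with
eigenvalue $\lambda_1$, is comparable to $h(T,\cdot)$. Applying the semigroup to
$p^\kappa(T,x,\cdot)\asymp\varphi_1(x)\varphi_1$ yields
$p^\kappa(t,x,y)\asymp e^{-\lambda_1t}h(T,x)h(T,y)$.
\end{remark}

Here is the plan of the paper. In Section \ref{s:2} we bound $\rp$ from above by a series in
the powers $k_t^{*n}$, and in Section \ref{s:3} we bound it from below by $k_t$. Section
\ref{s:4} shows that these powers stabilize. The reason is that each application of $\sT$
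lowers the upper scaling index of a function by $\alpha$. This replaces the bootstrap
arguments of \cite{CKSV22,CKSV25}. Section \ref{s:5} contains estimates of survival and exit
probabilities that need no barrier functions. Theorems \ref{t:3} and \ref{t:4} are proved in
Sections \ref{s:6} and \ref{s:7}.

Several ideas are borrowed. Lifting the points by $t^{1/\alpha}$ comes from \cite{CKSV22}.
Separating the large jumps and applying Davies' method to the rest is standard
\cite{BBCK,BGK}. Comparison with convolution powers by isolating the longest jump is familiar
for L\'evy processes, see e.g.\ \cite{KS}. Lemma \ref{l:exit} is in the spirit of the box
method of Bass and Burdzy \cite{BB}, used for non-local operators in \cite{CC}.

The letters $c,C$ denote positive constants that may change from line to line and do not
depend on times or points. The notation $f\asymp g$ means $cg\le f\le Cg$. Unless stated
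otherwise, $0<t\le R_D^\alpha$, and always $\rho=t^{1/\alpha}$. We write $\overline\tau_U$ and
$\tau_U$ for the exit times from $U$ of $\rY$ and $Y^\kappa$. Killing counts as an exit.

\section{Nash inequality and preliminary upper bounds}\label{s:2}

Only the comparability class of $\Psi$ matters. Replacing $\Psi$ by a multiple of
$$\int_1^2\int_1^2\sup\{\Psi(u',v'):u'\le su,\ v'\le s'v\}\,ds\,ds',$$
we assume that $\Psi$ is continuous and non-decreasing in each variable, with $\Psi(1,1)=1$.
Halving $\vt$, we assume that {\bf (A1)} holds for $r\le2R_D$. Put
$$W(x,r):=B(x_r,\vt r/2)\subset B(x,r)\cap D_{\vt r/2}.$$

The function $R^{-d-\alpha}\Psi_R(a,b)$ decreases in $R$, and it changes by a bounded factor
when $R$, $a$ or $b$ does. Also $\Psi_R(a,b)\le\phi(a/R)$. Consequently,
\begin{equation}\label{e:J}
\inf_{w\in W(u,r)}J(u,w)\ge\frac{c\,\phi(\delta(u)/r)}{r^{d+\alpha}},\qquad
\int_{D\setminus B(u,r)}J(u,w)dw\le\frac{C\phi(\delta(u)/r)}{r^\alpha}.
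\end{equation}
When $x$ is replaced by $x'$, both $\delta_t(x)$ and $R_t(x,y)$ change by a factor of at most
$1+|x-x'|/\rho$. Thus, with $M:=d+\alpha+3\gamma$, we have for all $t>0$ and $\eps\in(0,1)$,
\begin{gather}
k_t(x',y)\le C(1+|x-x'|/\rho)^Mk_t(x,y),\qquad k_{2t}\asymp k_t,\label{e:k1}\\
c\rho^{-d}(1+|x-y|/\rho)^{-M}\le k_t(x,y)\le Cp_\alpha(t,x,y),\label{e:k2}\\
tJ(x,y)\le Ck_t(x,y)\ \text{ if }|x-y|\ge\rho,\qquad
tJ\ge c(\eps)k_t\ \text{ on }D_{\eps\rho}\times D_{\eps\rho}.\label{e:k3}
\end{gather}

The next lemma is a standard consequence of porosity, cf.\ \cite{Lu}. Its proof also shows
that $\partial D$ is a null set.

\begin{lemma}\label{l:por}
There is $\theta>0$ such that $\int_{D\setminus D_{\eps\rho}}p_\alpha(t,x,z)dz\le C\eps^\theta$
for all $x\in\oD$ and $\eps\in(0,1)$.
\end{lemma}
\begin{proof}
By {\bf (A1)}, any cube $Q$ of side $l\le R_D$ contains a ball of radius $\vt l/4$ that misses
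$\partial D$. Fix an integer $N\ge4(1+\sqrt d)/\vt$ and divide $Q$ into $N^d$ equal cubes. One
of them is at distance at least $l/N$ from $\partial D$. Iterating in the others, we see that
$\{z\in Q:{\rm dist}(z,\partial D)<lN^{-n}\}$ has measure at most $(1-N^{-d})^nl^d$. Now sum
over a grid of cubes of side $\rho$, on each of which $p_\alpha(t,x,\cdot)$ is comparable to a
constant.
\end{proof}

\begin{prop}\label{p:nash}
For $f\in\overline\sF\cap L^1$ and $0<r\le R_D$, we have
$\|f\|_2^2\le Cr^\alpha\sE(f,f)+Cr^{-d}\|f\|_1^2$.
\end{prop}
\begin{proof}
Let $f_r(x)$ be the mean of $f$ over $A(x,r):=B(x,r)\cap D_{\vt r/2}$, a set of measure at
least $cr^d$. For $z\in A(x,r)$ and $w\in A(x,r/2)$ we have $J(z,w)\ge cr^{-d-\alpha}$.
Jensen's inequality and Fubini's theorem give $\|f_r-f_{r/2}\|_2^2\le Cr^\alpha\sE(f,f)$.
Since $f_r\to f$ at Lebesgue points as $r\to0$, summation gives
$\|f-f_r\|_2^2\le Cr^\alpha\sE(f,f)$. Finally, $\|f_r\|_2^2\le Cr^{-d}\|f\|_1^2$ by Young's
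inequality.
\end{proof}

\begin{prop}\label{p:series}
The process $\rY$ has a heat kernel $\rp$, and almost everywhere
\begin{equation}\label{e:series}
\rp(t,\cdot,\cdot)\le\sum_{n\ge1}\frac{C^n}{n!}k_t^{*n},\qquad
\rp(t,\cdot,\cdot)\le Cp_\alpha(t,\cdot,\cdot).
\end{equation}
\end{prop}
\begin{proof}
Let $\sE^{(\rho)}$ be the form with kernel $J\1_{\{|x-y|\le\rho\}}$. By \eqref{e:J},
$\sE(f,f)\le\sE^{(\rho)}(f,f)+Ct^{-1}\|f\|_2^2$. Optimizing over $r$ in Proposition
\ref{p:nash}, we get
$$\|f\|_2^{2+2\alpha/d}\le C\big(\sE^{(\rho)}(f,f)+t^{-1}\|f\|_2^2\big)\|f\|_1^{2\alpha/d}.$$
By \cite[Theorem 3.25]{CKS} (see also \cite[Theorem 3.2]{BBCK}), this inequality implies that
$\sE^{(\rho)}$ has a heat kernel $q$ and that, for $s\le t$ and $\psi\in{\rm Lip}_c(\oD)$,
almost everywhere
\begin{gather*}
q(s,x,y)\le Cs^{-d/\alpha}\exp\big(-|\psi(x)-\psi(y)|+Cs\Lambda(\psi)\big),\\
\Lambda(\psi):=\sup_{u}\int_{D\cap B(u,\rho)}\big(e^{|\psi(u)-\psi(w)|}-1\big)^2J(u,w)dw.
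\end{gather*}
If $\psi$ has Lipschitz constant $\lambda/\rho$, then $\Lambda(\psi)\le Ce^{4\lambda}/t$.
Taking $\lambda=1+\frac14\log(t/s)$ and optimizing over such $\psi$ gives
$$q(s,x,y)\le Cs^{-d/\alpha}e^{-|x-y|/\rho}(s/t)^{|x-y|/(4\rho)}.$$
Hence $q(s,x,y)\le C\rho^{-d}e^{-|x-y|/\rho}$ if $s=t$ or $|x-y|\ge4d\rho/\alpha$. Write
$q_s=q(s,\cdot,\cdot)$. Since $q_s$ is sub-Markovian and symmetric, \eqref{e:k1} and
\eqref{e:k2} yield
\begin{equation}\label{e:qk}
q_t\le Ck_t,\qquad q_s*k_t\le Ck_t,\qquad k_t*q_s\le Ck_t\qquad(s\le t).
\end{equation}

Let ${\bf J}$ be the bounded operator with kernel $J\1_{\{|x-y|>\rho\}}$. Let $Q_s$ be the
semigroup of $\sE^{(\rho)}(f,f)+\int f^2\,{\bf J}1$, whose kernel is at most $q_s$. The
generator of $\rY$ is that of $Q_s$ plus ${\bf J}$. So the semigroup of $\rY$ is
$$\overline P_t=Q_t+\sum_{n\ge1}\int_{s_0+\dots+s_n=t}Q_{s_0}{\bf J}Q_{s_1}\cdots{\bf J}Q_{s_n}
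\,ds_1\cdots ds_n.$$
By \eqref{e:k3} and \eqref{e:qk}, the $n$-th term has a kernel bounded by $C^nk_t^{*n}/n!$.
This proves the first estimate. The second follows from $k_t\le Cp_\alpha$ and
$p_\alpha*p_\alpha\le Cp_\alpha$.
\end{proof}

The process $\rY$ is conservative by \cite[Theorem 1.3]{GHM}, which applies because
$\sup_x\int_D(1\wedge|x-y|^2)J(x,y)dy<\infty$ and the volume grows polynomially. By
quasi-continuity of $\overline P_tf$ for $f\in C_c(\oD)$ and right continuity of paths, the
bound $\P_x(\rY_t\in dy)\le Cp_\alpha(t,x,y)dy$ holds for all $t\le R_D^\alpha$ and all $x$
outside a properly exceptional set. Starting points are taken outside this set until it is
removed in Proposition \ref{p:cont}. The subprocess $Y^\kappa$ has a symmetric heat kernel
$p^\kappa\le\rp$.

For $Y=\rY$ or $Y^\kappa$, a stopping time $S$, and $F\ge0$ vanishing on the diagonal and at
the cemetery, the L\'evy system formula reads
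$$\E_x\sum_{s\le S}F(Y_{s-},Y_s)=\E_x\int_0^S\int_DF(Y_s,w)J(Y_s,w)\,dw\,ds.$$

\begin{lemma}\label{l:short}
For all $s,r>0$, $\P_x(\overline\tau_{B(x,r)}\le s)\le Csr^{-\alpha}$. If $r\le\delta(x)/2$,
then also $\P_x(\tau_{B(x,r)}\le s)\le Csr^{-\alpha}$.
\end{lemma}
\begin{proof}
We may assume $r\le R_D$ and $2s\le R_D^\alpha$. By conservativeness and the strong Markov
property, the first probability is at most
$2\sup_z\sup_{s\le s'\le2s}\P_z(|\rY_{s'}-z|\ge r/2)\le Csr^{-\alpha}$. For the second claim,
note that $\kappa\le Cr^{-\alpha}$ in the ball.
\end{proof}

\section{Preliminary lower bounds and continuity of the heat kernels}\label{s:3}

\begin{lemma}\label{l:int}
For $\eps\in(0,1)$ and all $t>0$, we have $p^\kappa(t,\cdot,\cdot)\ge c(\eps)k_t$ a.e.\ on
$D_{\eps\rho}\times D_{\eps\rho}$.
\end{lemma}
\begin{proof}
Let $U_1,U_2\subset D$ be balls at positive distance, and let $p^{U_i}$ be the heat kernel of
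$Y^\kappa$ killed outside $U_i$. As in \cite{BGR14}, the strong Markov property, the L\'evy
system formula and symmetry give, for a.e.\ $(z,w)\in U_1\times U_2$,
\begin{align*}
p^\kappa(s,z,w)&\ge\int_0^s\int_{U_1}\int_{U_2}p^{U_1}(s',z,u)J(u,v)p^{U_2}(s-s',v,w)
\,dv\,du\,ds'\\
&\ge s\,\P_z(\tau_{U_1}>s)\,\P_w(\tau_{U_2}>s)\inf_{U_1\times U_2}J.
\end{align*}
Put $r=\eps\rho/100$. For $z,w\in D_{\eps\rho/2}$ with $|z-w|\ge4r$, use balls of radius $r$
with rational centers within $r/2$ of $z$ and $w$. By Lemma \ref{l:short} there is
$n=n(\eps)\ge3$ such that both probabilities exceed $1/2$ for $s=t/n$. By \eqref{e:k1} and
\eqref{e:k3}, $p^\kappa(t/n,z,w)\ge ck_t(z,w)$ for a.e.\ such pair.

Now let $x,y\in D_{\eps\rho}$ and let $e$ be a unit vector. Two of the balls $B(x+10jre,r)$,
$j=1,2,3$, are at distance at least $4r$ from $y$. They lie in $D_{\eps\rho/2}$, at distance
at least $4r$ from $x$ and from each other. Apply the semigroup property with $n$ equal steps,
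restricting the intermediate points alternately to these two balls. By \eqref{e:k1} and
\eqref{e:k2}, $p^\kappa(t,x,y)\ge(c\rho^{-d}r^d)^{n-1}ck_t(x,y)$.
\end{proof}

\begin{prop}\label{p:low}
We have $\rp(t,\cdot,\cdot)\ge ck_t$ a.e.
\end{prop}
\begin{proof}
By conservativeness, \eqref{e:series} and Lemma \ref{l:por}, there are $K$ and $\eps$ such
that $\P_x(\rY_{t/3}\in\Gamma_x)\ge1/2$, where $\Gamma_x:=B(x,K\rho)\cap D_{\eps\rho}$. By
Lemma \ref{l:int} and \eqref{e:k1}, $\rp(t/3,\cdot,\cdot)\ge ck_t(x,y)$ a.e.\ on
$\Gamma_x\times\Gamma_y$. The semigroup property with three steps finishes the proof.
\end{proof}

\begin{prop}\label{p:cont}
The kernels $\rp$ and $p^\kappa$ have jointly continuous versions on
$(0,\infty)\times\oD\times\oD$ and $(0,\infty)\times D\times D$. The semigroup of $\rY$ is
Feller and strong Feller.
\end{prop}
\begin{proof}
Let $K\ge4\vee3^{1/\alpha}$, $r_n=K^{-n}\rho$ and $t_n=t/2+r_1^\alpha+\dots+r_n^\alpha\le t$.
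Put $w_n=2$ for $n\le0$, and for $n\ge1$ put
$$w_n:=\mathop{\rm ess\,sup}_{|x-x'|\le r_n}\|\rp(t_n,x,\cdot)-\rp(t_n,x',\cdot)\|_1.$$
Note that this $L^1$-distance is non-increasing in time.

Let $|x-x'|\le r_n$. By Proposition \ref{p:low}, the probability densities
$\rp(r_n^\alpha,x,\cdot)$ and $\rp(r_n^\alpha,x',\cdot)$ have a common part of mass
$c_1\in(0,1)$. Remove it, and couple the remainders by their normalized product. This coupling
has mass $1-c_1$. By \eqref{e:series}, it gives mass at most $c_2K^{-j\alpha}$ to
$\{|z-z'|>K^jr_n\}$ for $j\ge1$. Here $c_1,c_2$ do not depend on $K$. The semigroup property
gives
$$w_n\le(1-c_1)w_{n-1}+c_2\sum_{j\ge1}K^{-j\alpha}w_{n-1-j}.$$
For large $K$, induction yields $w_n\le2(1-c_1/2)^n$.

Thus $x\mapsto\rp(t,x,\cdot)$ has a H\"older continuous version from $\oD$ to $L^1$. As the
kernel is bounded, it is also continuous into $L^2$. The formula
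$\rp(t,x,y)=\langle\overline P_{t-2s}\rp(s,x,\cdot),\rp(s,y,\cdot)\rangle$, with $s$ small,
defines a jointly continuous version for all $t>0$. It has total mass one and satisfies
\eqref{e:series} everywhere, which gives the Feller properties.

Start $\rY$, and hence $Y^\kappa$, from every point. By Lemma \ref{l:short},
$$\|p^\kappa(s,x,\cdot)-\rp(s,x,\cdot)\|_1=\P_x(\zeta\le s)\le Cs\delta(x)^{-\alpha}.$$
Let $P^\kappa_t$ be the semigroup of $Y^\kappa$. Then $x\mapsto p^\kappa(t,x,\cdot)$ is the
locally uniform limit on $D$, as $s\to0$, of the continuous $L^1$-valued maps
$x\mapsto P^\kappa_{t-s}\rp(s,x,\cdot)$. We conclude as for $\rp$.
\end{proof}

From now on we use these versions, so all the preceding bounds hold at every point.

\section{Sharp heat kernel estimates in the conservative case}\label{s:4}

Put $G^R_{ij}:=\sT_1^i\sT_2^j\Psi_R$ and
$$H_{ij}(x,y):=tR^{-d-\alpha}G^R_{ij}(\delta_t(x),\delta_t(y)),\qquad R=R_t(x,y).$$
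A change of variables gives
\begin{equation}\label{e:Tscale}
\sT F(a)=\frac t{a^\alpha}\int_1^\infty\phi(1/s)F(sa)\frac{ds}{s^{1+\alpha}}.
\end{equation}
By induction on $i$, it follows from {\bf (A2)} that
\begin{equation}\label{e:G}
\lambda^{-i\alpha}G^R_{ij}(a,b)\le G^R_{ij}(\lambda a,b)\le
C\lambda^{\gamma-i\alpha}G^R_{ij}(a,b),\qquad\lambda\ge1,
\end{equation}
with equality on the left if $a\ge R$. Inserting this into \eqref{e:Tscale}, we get for
$a\ge\rho$,
\begin{equation}\label{e:stab}
G^R_{m+1,j}(a,b)\le CG^R_{mj}(a,b)\int_1^\infty\phi(1/s)s^{\gamma-(m+1)\alpha-1}ds
\le CG^R_{mj}(a,b).
\end{equation}
The integral converges by \eqref{e:beta} and the choice of $m$. The same statements hold in
the second variable.

\begin{lemma}\label{l:conv}
(i) For each $n\ge1$, $k_t^{*n}\asymp\sum_{i+j<n}H_{ij}$, with constants depending on $n$.

\noindent
(ii) There is $C$ independent of $n$ such that $k_t^{*n}\le C^n\sum_{i,j\le m}H_{ij}$.
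\end{lemma}
\begin{proof}
\emph{Upper bounds.} For $a\ge\rho$, let
$$\sS F(a):=t\int_\rho^\infty\phi(a/r)F(a+r)\frac{dr}{r^{1+\alpha}}.$$
This positive operator preserves the class of non-decreasing functions. We have
$\delta_t(z)\le\delta_t(x)+R_t(x,z)$. So for non-decreasing $F\ge0$, polar coordinates give
\begin{equation}\label{e:kS}
\int_Dk_t(x,z)F(\delta_t(z))\,dz\le C\,\sS F(\delta_t(x)),
\end{equation}
with $C$ independent of $F$.

Any chain $x=z_0,\dots,z_n=y$ has a step with $R_t(z_i,z_{i+1})\ge R/n$, where $R=R_t(x,y)$.
For this step,
$$k_t(z_i,z_{i+1})\le Cn^M\,tR^{-d-\alpha}\Psi_R(\delta_t(z_i),\delta_t(z_{i+1})).$$
Integrating the other steps with \eqref{e:kS}, we obtain
\begin{equation}\label{e:kn}
k_t^{*n}(x,y)\le C^n\,tR^{-d-\alpha}\sum_{i+j=n-1}
(\sS_1^i\sS_2^j\Psi_R)(\delta_t(x),\delta_t(y)).
\end{equation}
Split the integral defining $\sS$ at $r=a$ and use \eqref{e:G}. This gives
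$\sS_1G^R_{ij}\le C(G^R_{ij}+G^R_{i+1,j})$ on $[\rho,\infty)^2$, and similarly for $\sS_2$.
The upper bound in (i) follows. By \eqref{e:stab}, the function $G:=\sum_{i,j\le m}G^R_{ij}$
satisfies $\sS_1G+\sS_2G\le CG$ on $[\rho,\infty)^2$. Since $\Psi_R\le G$, (ii) follows from
\eqref{e:kn}.

\emph{Lower bound.} Since $H_{00}=k_t$, by symmetry and induction it suffices to show that
$$k_t*H_{ij}\ge c(H_{ij}+H_{i+1,j}).$$
Fix $x,y$, and put $a=\delta_t(x)$, $F=G^R_{ij}(\cdot,\delta_t(y))$ and $r_l=2^la$. Let $N$ be
the largest $l\ge0$ with $r_l\le R$, and $N=0$ if there is none. Let $W_0=D\cap B(x,\rho)$ and
$W_l=W(x,r_l)$ for $1\le l\le N$. These balls exist because $R\le2R_D$.

For $z\in W_l$ we have $\delta_t(z)\asymp r_l$ and $R_t(z,y)\le2R$. So the sets $W_l$ have
bounded overlap, and by \eqref{e:G}, $H_{ij}(z,y)\ge ctR^{-d-\alpha}F(r_l)$ on $W_l$. The
integral of $k_t(x,\cdot)$ over $W_l$ is at least $c$ for $l=0$, and at least
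$ctr_l^{-\alpha}\phi(a/r_l)$ for $l\ge1$. Hence
$$k_t*H_{ij}(x,y)\ge\frac{ct}{R^{d+\alpha}}\Big(F(a)+\sum_{l=1}^Ntr_l^{-\alpha}
\phi(a/r_l)F(r_l)\Big).$$
By \eqref{e:G}, $F\le CF(r_l)$ on $[r_l,2r_l]$. Since $F$ is non-increasing on $[R,\infty)$,
also $F\le CF(r_N)$ on $[r_N,\infty)$. As $ta^{-\alpha}\le1$, the expression in parentheses is
therefore at least $c(F(a)+\sT F(a))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
The regularity statements are in Proposition \ref{p:cont}. By \eqref{e:series} and Lemma
\ref{l:conv}, $\rp(t,\cdot,\cdot)\le C\sum_{i,j\le m}H_{ij}\le Ck_t^{*(2m+1)}$. By the
semigroup property, Proposition \ref{p:low} and \eqref{e:k1}, for every $n\ge1$,
\begin{equation}\label{e:lown}
\rp(t,\cdot,\cdot)\ge c^nk_{t/n}^{*n}\ge c(n)k_t^{*n}.
\end{equation}
Take $n=2m+1$.
\end{proof}

Our counterexamples all use the same test points. Fix $\xi\in\partial D$, $R_0\le R_D$, and
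\begin{equation}\label{e:test}
x=\xi_a,\qquad y=\xi_{R_0},\qquad0<a\le\vt R_0/2,\qquad a\le\rho\le R_0,
\end{equation}
with $\xi_r$ as in {\bf (A1)}. Then $\delta(x)\asymp a$, $\delta_t(x)\asymp\rho$ and
$\delta(y)\asymp R\asymp R_0$. In particular $H_{ij}(x,y)\le CH_{i0}(x,y)$. Lemma
\ref{l:conv}(i) and \eqref{e:Tscale} give
\begin{gather}
k_t^{*n}(x,y)\asymp tR_0^{-d-\alpha}\sum_{i<n}\Theta_i(\rho/R_0),\label{e:testk}\\
\Theta_0:=\phi,\qquad\Theta_i(u):=\int_{(1,\infty)^i}\phi(us_1\cdots s_i)
\prod_{l=1}^i\phi(1/s_l)\frac{ds_l}{s_l^{1+l\alpha}}.\nonumber
\end{gather}

\begin{proof}[Proof of Theorem \ref{t:2}]
(i) For $\rho\le a\le b$ and any $R>0$,
\begin{equation}\label{e:T1}
t\int_a^b\phi(a/r)\Psi_R(r,b)\frac{dr}{r^{1+\alpha}}\le C\Psi_R(a,b).
\end{equation}
Indeed, the part $r\le R$ is covered by \eqref{e:T}, because $t\le a^\alpha$. The part $r>R$
occurs only if $b>R$, and it is at most $C\phi(a/R)=C\Psi_R(a,b)$.

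By Fubini's theorem and \eqref{e:T1} with $b=R=s$, for $a\ge\rho$ and $F\ge0$,
$$\sT^2F(a)=t\int_a^\infty\Big(t\int_a^s\phi(a/r)\phi(r/s)\frac{dr}{r^{1+\alpha}}\Big)
F(s)\frac{ds}{s^{1+\alpha}}\le C\sT F(a).$$
Split the double integral defining $G^R_{11}$ along the diagonal, and apply \eqref{e:T1} to
the smaller variable. This gives $G^R_{11}\le C(G^R_{10}+G^R_{01})$ on $[\rho,\infty)^2$. We
may take $m\ge1$, and then the sum in \eqref{e:main} is comparable to
$G^R_{00}+G^R_{10}+G^R_{01}$. By \eqref{e:T1} again, the integrals may start at $a\vee b$.

(ii) At the points \eqref{e:test} with $\rho=a$, the right side of \eqref{e:two} is at most
$CtR_0^{-d-\alpha}\phi(a/R_0)$. So \eqref{e:two}, \eqref{e:lown} and \eqref{e:testk} imply
$\Theta_1(u)\le C\phi(u)$ for small $u$, and hence for all $u\le1$. This gives \eqref{e:T} for
$v=1$. For a product weight, dividing \eqref{e:T} by $\Phi_2(v)$ shows that the case $v=1$
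implies all the others.

(iii) Let $A=\alpha n^2(n+1)$ and $\Sigma=\{0\}\cup\{(n+3)^j:j\ge0\}$. Define
$$f(z):=A\big(z+{\rm dist}(z,\Sigma)\big),\quad z\ge0,\qquad
\phi(u):=e^{-f(\log(1/u))},\quad u\le1.$$
Since $0\le f'\le2A$, the weight $\phi(u\wedge v)$ satisfies {\bf (A2)}. Let $\lambda=(n+3)^j$
be large and $u=e^{-(n+1)\lambda}$. With $z_0:=((n+1)\lambda-z_1-\dots-z_i)_+$,
$$\Theta_i(u)=\int_{(0,\infty)^i}\exp\Big(-\sum_{l=0}^if(z_l)-\sum_{l=1}^il\alpha z_l\Big)
dz_1\cdots dz_i.$$
Integrating over $[\lambda,\lambda+1]^n$ gives
$\Theta_n(u)\ge c\exp(-A(n+1)\lambda-\alpha n(n+1)\lambda/2)$.

Let $i<n$. Then $z_0,\dots,z_i$ are at most $n$ numbers with sum at least $(n+1)\lambda$.
Either their sum exceeds $(n+1)\lambda+\lambda/n$, or one of them lies in
$[\lambda+\lambda/n,(n+2)\lambda]$ and so is at distance at least $\lambda/n$ from $\Sigma$.
In both cases $\sum_lf(z_l)\ge A(n+1)\lambda+A\lambda/n$. Hence
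$$\Theta_i(u)\le C\exp(-A(n+1)\lambda-\alpha n(n+1)\lambda).$$
Thus $\Theta_n(u)/\sum_{i<n}\Theta_i(u)\to\infty$ as $j\to\infty$. Apply \eqref{e:lown} with
$n+1$ and \eqref{e:testk} with $\rho=a=uR_0$.
\end{proof}

\section{Survival and exit probabilities}\label{s:5}

From now on we assume {\bf (K)} and write $Y=Y^\kappa$. Functions vanish at the cemetery, and
killing is not counted as a jump. Let
$$V(r,x):=\P_x(Y_s\in D_r\text{ for some }s\ge0).$$

\begin{lemma}\label{l:surv}
(i) For $\eps\in(0,1)$ and all $t>0$, $V(\eps\rho,x)\le C(\eps)h(t,x)$. In particular,
$h(t,\cdot)\ge c(\eps)$ on $D_{\eps\rho}$.

\noindent
(ii) There is $\eps_0\in(0,1)$ such that $h(t,x)\le2V(\eps_0\rho,x)\le Ch(2t,x)$.
\end{lemma}
\begin{proof}
(i) For $z\in D_{\eps\rho}$, integrating Lemma \ref{l:int} over $B(z,\eps\rho/2)$ gives
$h(t,z)\ge c(\eps)$. Now use the strong Markov property at the first entry into
$D_{\eps\rho}$.

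(ii) Let $r\le\vt R_D/4$. By Lemma \ref{l:int}, from any $z\in D_r$ the process visits
$W(z,4r/\vt)\subset D_{2r}$ with probability at least $c$. So $V(r,x)\le C_1V(2r,x)$. The
Markov property at time $2^{-\alpha}t$, \eqref{e:series} and Lemma \ref{l:por} give
$$h(t,x)\le V(\eps\rho,x)+C_2\eps^\theta h(2^{-\alpha}t,x).$$
Here $C_1\ge1$ and $C_2$ do not depend on $\eps$. Choose $\eps_0\le\vt/4$ with
$C_1C_2\eps_0^\theta\le1/2$. Iterating,
$$h(t,x)\le\sum_{n\ge0}(C_2\eps_0^\theta)^nV(2^{-n}\eps_0\rho,x)\le2V(\eps_0\rho,x).$$
The remaining inequality follows from (i).
\end{proof}

We will use the following observation three times. Let $N$ count the jumps, up to time $t$,
that belong to a given Borel set of pairs $(u,w)$ with $|u-w|\ge c\rho$. By the L\'evy system
formula and \eqref{e:J}, $\sup_z\E_zN\le C$. The strong Markov property at the first such jump
then gives, for $Y$ and for $\rY$,
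\begin{equation}\label{e:count}
\E_xN\le C\,\P_x(N\ge1).
\end{equation}
Let $\sigma_r$ and $\overline\sigma_r$ be the times of the first jump of size larger than $r$
of $Y$ and $\rY$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{l:occ}
For all $x\in D$,
\begin{equation}\label{e:occ}
\E_x\int_0^{t\wedge\zeta}\phi(\delta(Y_s)/\rho)\,ds\le Cth(t,x),\qquad
\P_x(\sigma_\rho<\infty)\le Ch(t,x).
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ count the jumps up to time $t$ that have size at least $\vt\rho/4$ and land in
$D_{\vt\rho/2}$. The set $W(u,\rho)\setminus B(u,\vt\rho/4)$ has measure at least $c\rho^d$.
So by \eqref{e:J}, the first expectation in \eqref{e:occ} is at most $Ct\,\E_xN$. By
\eqref{e:count} and Lemma \ref{l:surv}(i), $\E_xN\le CV(\vt\rho/2,x)\le Ch(t,x)$.

Next, $\P_x(\sigma_\rho<\infty)\le h(t,x)+\P_x(\sigma_\rho\le t)$. The last term is at most
the expected number of jumps larger than $\rho$ up to time $t$. By \eqref{e:J} and the first
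bound, this is at most $Ch(t,x)$.
\end{proof}

\begin{lemma}\label{l:exit}
For all $x\in D$, $\P_x(\tau_{B(x,\rho)}<\zeta)\le Ch(t,x)$.
\end{lemma}
\begin{proof}
We first show that for $r\le\vt R_D/4$, $l>0$ and $z\in\oD$,
\begin{equation}\label{e:box}
\P_z(\overline\tau_{B(z,l)}<\overline\sigma_r)\le Ce^{-cl/r}.
\end{equation}
By Lemma \ref{l:por}, there is $\eps$ such that $\P_z(\rY_s\in D_{\eps r})\ge1/2$ for
$r^\alpha/2\le s\le r^\alpha$. From $u\in D_{\eps r}$, jumps into
$W(u,4r/\vt)\setminus\overline{B(u,r)}$ occur at rate at least $cr^{-\alpha}$. So
\eqref{e:count} gives $\P_z(\overline\sigma_r\le r^\alpha)\ge c_1$. By Lemma \ref{l:short},
there is $K$ such that $\P_z(\overline\tau_{B(z,Kr)}<\overline\sigma_r)\le1-c_1/2$. An exit
from such a ball before $\overline\sigma_r$ ends within $(K+1)r$ of its center. Iterating with
the strong Markov property gives \eqref{e:box}.

Put $r_n=2^{-n}\rho$ and $S_n=\sigma_{r_n}$. Near $x$, jumps larger than $r_n$ occur at rate
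at least $cr_n^{-\alpha}$ for large $n$, so $S_n\downarrow0$ a.s. Fix $n_0$ with
$2^{-n_0}\le\vt/4$ and $\sum_{n\ge n_0}(2^{-n}+2^{-n/2})<1$. Let $I_n=[S_{n+1},S_n\wedge\zeta)$,
and let $E_n$ be the event that $|Y_s-Y_{S_{n+1}}|\ge2^{-n/2}\rho$ for some $s\in I_n$. By
Lemmas \ref{l:occ} and \ref{l:surv}(ii),
$$\P_x(S_n<\infty)\le Ch(r_n^\alpha,x)\le C^{n+1}h(t,x).$$
The strong Markov property at $S_{n+1}$ and \eqref{e:box} then give
$\P_x(E_n)\le C^{n+1}e^{-c2^{n/2}}h(t,x)$ for $n\ge n_0$.

Suppose that $S_{n_0}=\infty$ and that no $E_n$ with $n\ge n_0$ occurs. Then the intervals
$I_n$, $n\ge n_0$, partition $(0,\zeta)$. Each non-empty $I_n$ begins with a jump of size at
most $r_n$, after which the path moves by at most $2^{-n/2}\rho$. So $|Y_s-x|<\rho$ for all
$s<\zeta$. Therefore
$$\P_x(\tau_{B(x,\rho)}<\zeta)\le\P_x(S_{n_0}<\infty)+\sum_{n\ge n_0}\P_x(E_n)\le Ch(t,x).
\qedhere$$
\end{proof}

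\section{Sharp heat kernel estimates in the killed case}\label{s:6}

By Theorem \ref{t:1} and \eqref{e:k1}, $\rp(t,x,y)$ changes by a bounded factor if $t$ is
replaced by $s\in[t/2,t]$, or if $x$ is moved by at most $2\rho$. In particular
$k_t*\rp(t,\cdot,\cdot)\asymp\rp(t,\cdot,\cdot)$. Since $h$ is non-increasing in time,
{\bf (A2)} gives
\begin{equation}\label{e:pi}
\pi_{t/2}\asymp\pi_t,\qquad\pi_t(x,z)\ge c\,h(t,x)k_t(x,z),\qquad
\pi_t(x,z)\asymp\pi_t(x,z')\ \text{ if }|z-z'|\le\rho.
\end{equation}

\begin{prop}\label{p:up}
For all $x,y\in D$,
\begin{equation}\label{e:up}
p^\kappa(t,x,y)\le C\int_D\pi_t(x,w)\rp(t,w,y)dw,\qquad
p^\kappa(t,x,y)\le Ch(t,x)p_\alpha(t,x,y).
\end{equation}
\end{prop}
\begin{proof}
Let $\tau=\tau_{B(x,\rho)}\wedge(t/2)$. By the strong Markov property,
$$p^\kappa(t,x,y)=\E_x[p^\kappa(t-\tau,Y_\tau,y);\tau<\zeta]
\le C\,\E_x[\rp(t,Y_\tau,y);\tau<\zeta].$$
By Lemmas \ref{l:surv}(ii) and \ref{l:exit}, $\P_x(\tau<\zeta)\le Ch(t,x)$. On
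$\{|Y_\tau-x|>2\rho\}$ we use the L\'evy system formula. This gives
\begin{equation}\label{e:split}
p^\kappa(t,x,y)\le Ch(t,x)\rp(t,x,y)+C\int_{D\setminus B(x,2\rho)}
\E_x\Big[\int_0^\tau J(Y_s,w)ds\Big]\rp(t,w,y)\,dw.
\end{equation}
Fix $w$ in the domain of integration, and put $R=R_t(x,w)$ and $F=\Psi_R(\cdot,\delta_t(w))$.
For $s<\tau$ we have $J(Y_s,w)\le CR^{-d-\alpha}F(\delta(Y_s))$. Since $F\le\phi(\cdot/\rho)$,
the second bound in \eqref{e:up} follows from \eqref{e:occ} and \eqref{e:series}.

For the first bound, by \eqref{e:pi} it suffices to show that
\begin{equation}\label{e:occ2}
\E_x\int_0^\tau F(\delta(Y_s))\,ds\le C\int_0^th(s,x)F(\delta_s(x))\,ds.
\end{equation}
The part where $\delta(Y_s)\le\delta_s(x)$ clearly obeys this bound. Otherwise, since
$\delta(Y_s)\le\delta_t(x)$, there is $n\ge0$ such that
$$\delta_{t_{n+1}}(x)<\delta(Y_s)\le\delta_{t_n}(x),\qquad t_n:=2^{-n}t,$$
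and then $s<t_n$. By Lemma \ref{l:surv}(i), this event has probability at most
$V(t_{n+1}^{1/\alpha},x)\le Ch(t_n,x)$. The remaining part is thus at most
$C\sum_nt_nh(t_n,x)F(\delta_{t_n}(x))$. The $n$-th term is at most
$C\int_{t_{n+1}}^{t_n}h(s,x)F(\delta_s(x))ds$, which proves \eqref{e:occ2}.
\end{proof}

By the second bound in \eqref{e:up} and Lemma \ref{l:por}, there are $K\ge1$ and $\eps_1>0$
such that
\begin{equation}\label{e:tight}
\P_x(Y_t\in\Gamma(t,x))\ge h(t,x)/2,\qquad\Gamma(t,x):=B(x,K\rho)\cap D_{\eps_1\rho}.
\end{equation}
On $\Gamma(t,x)$ we have $\delta\ge(\eps_1\rho)\vee(\delta(x)-K\rho)\ge c\delta_t(x)$.
Combining this with \eqref{e:occ}, we obtain
\begin{equation}\label{e:renew}
\int_0^th(s,x)\phi(\delta_s(x)/\rho)\,ds\le Cth(t,x),\quad\text{and so}\quad
\pi_t(x,z)\le Ch(t,x)p_\alpha(t,x,z).
\end{equation}

\begin{prop}\label{p:lowk}
For all $x\in D$ and $w\in D_{\vt\rho/2}$, $p^\kappa(t,x,w)\ge c\pi_t(x,w)$.
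\end{prop}
\begin{proof}
Suppose first that $|x-w|\le(2K+2)\rho$. By the Markov property at time $t/2$,
\eqref{e:tight} and Lemma \ref{l:int}, $p^\kappa(t,x,w)\ge ch(t,x)\rho^{-d}$. This suffices by
\eqref{e:renew}.

Otherwise, let $U=B(w,\vt\rho/4)$, and let $N$ count the jumps from $B(x,K\rho)$ into $U$ up
to time $t/2$. By Lemma \ref{l:int}, $p^\kappa(s,z,w)\ge c\rho^{-d}$ for $z\in U$ and
$t/2\le s\le t$. The strong Markov property at the first such jump and \eqref{e:count} give
$$p^\kappa(t,x,w)\ge c\rho^{-d}\,\P_x(N\ge1)\ge c\rho^{-d}\,\E_xN.$$
Let $R=R_t(x,w)$. For $s\le t/2$, $u\in\Gamma(s,x)$ and $z\in U$, we have
$J(u,z)\ge cR^{-d-\alpha}\Psi_R(\delta_s(x),\delta_t(w))$. By the L\'evy system formula and
\eqref{e:tight}, $\E_xN\ge c\rho^d\pi_{t/2}(x,w)$. Now use \eqref{e:pi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Continuity is in Proposition \ref{p:cont}. Write
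$p^\kappa(t,x,y)=\int_Dp^\kappa(t/2,x,z)p^\kappa(t/2,y,z)dz$ and apply \eqref{e:up} to both
factors. This gives the upper bounds in \eqref{e:killed} and \eqref{e:sandwich}.

For the lower bound, let $f\ge0$ satisfy $f(z)\le Cf(z')$ whenever $|z-z'|\le\rho$. Then
$f(z)\le C\rho^{-d}\int_{B(z,\rho)\cap D_{\vt\rho/2}}f$ by {\bf (A1)}, and so
$\int_Df\le C\int_{D_{\vt\rho/2}}f$. Let $n=2m+1$ and $s=t/(n+2)$. By Theorem \ref{t:1},
\eqref{e:k1} and \eqref{e:pi}, the right side of \eqref{e:killed} is comparable to
$$\int_{D^{n+1}}\pi_s(x,z_0)\prod_{i=1}^nk_s(z_{i-1},z_i)\,\pi_s(y,z_n)\,dz_0\cdots dz_n.$$
By the preceding observation, each $z_i$ may be restricted to $D_{\vt s^{1/\alpha}/2}$ at the
cost of a constant. There each of the $n+2$ factors is at most $Cp^\kappa(s,\cdot,\cdot)$, by
Lemma \ref{l:int} and Proposition \ref{p:lowk}. The semigroup property gives the lower bound
in \eqref{e:killed}. The lower bound in \eqref{e:sandwich} then follows from \eqref{e:pi}.
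\end{proof}

\section{Approximate factorization}\label{s:7}

\begin{proof}[Proof of Theorem \ref{t:4}(i)]
By Theorem \ref{t:3}, it suffices to show that $\pi_t(x,z)\le Ch(t,x)k_t(x,z)$. If
$\delta(x)\ge\rho$, this holds because $\pi_t\le k_t$ and $h(t,x)\ge c$.

Let $\delta(x)<\rho$, and choose $b\ge0$ satisfying \eqref{e:beta} with $q<\alpha+b$. For
$s\le t$, Lemma \ref{l:surv}(i) and \eqref{e:q} give
$$h(s,x)\le Ch(s\vee\delta(x)^\alpha,x)\le C(\delta_s(x)/\rho)^{-q}h(t,x).$$
Since $\delta_s(x)\le2\rho$ and $\rho\le\delta_t(z)\wedge R$, \eqref{e:beta} gives
$$\Psi_R(\delta_s(x),\delta_t(z))\le C(\delta_s(x)/\rho)^b\,\Psi_R(\delta_t(x),\delta_t(z)).$$
Finally, $\int_0^t(\delta_s(x)/\rho)^{b-q}ds\le Ct$, because
$s^{1/\alpha}\le\delta_s(x)\le2\rho$ and $q-b<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}(ii)]
Put $g(r)=h(r^\alpha,x)>0$. By \eqref{e:renew}, there is $C_1$ independent of $x$ such that
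$$\int_0^1u^{\alpha-1}\phi(u)g(ur)\,du\le C_1g(r),\qquad r\le R_D.$$
By \eqref{e:div}, there are $\eta\in(0,1/2)$ and $q\in(0,\alpha+\beta)$ with
$\int_\eta^{1/2}u^{\alpha-q-1}\phi(u)du>C_1$. Hence for every $r\le R_D$ there is
$u\in[\eta,1/2]$ with $g(ur)\le u^{-q}g(r)$. Iterating and using the monotonicity of $g$, we
get $g(s)\le\eta^{-q}(r/s)^qg(r)$ for all $s\le r$. This is \eqref{e:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}(iii)]
Let $\kappa=\lambda\delta^{-\alpha}$ and $f=\delta^{\alpha+\beta}$. For $z\in D$, put
$r=\delta(z)$ and $\tau=\tau_{B(z,r/2)}$. In this ball
$\kappa\ge\mu:=\lambda(3r/2)^{-\alpha}$. So $\E_z\tau\le1/\mu$, and by the first part of Lemma
\ref{l:short},
$$\P_z(\tau<\zeta)\le\E_z\exp(-\mu\overline\tau_{B(z,r/2)})\le C/\lambda.$$
We treat the event $\{|Y_\tau-z|>r\}$ by the L\'evy system formula. Since \eqref{e:div} fails,
$$\E_zf(Y_\tau)\le\frac C\lambda f(z)+\frac{Cr^\alpha}\lambda\int_r^\infty
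\phi(r/l)\,l^{\beta-1}dl\le\frac C\lambda f(z).$$
These constants do not depend on $\lambda$. Fix any $\lambda$ so large that $C/\lambda\le1/2$
in both bounds.

Let $Z_0=x$, and let $Z_{n+1}$ be the position of $Y$ at its next exit from
$B(Z_n,\delta(Z_n)/2)$. This chain reaches the cemetery after finitely many steps, so
$\sup_{s<\zeta}f(Y_s)\le C\sum_nf(Z_n)$. Also $\E_xf(Z_n)\le2^{-n}f(x)$. With Lemma
\ref{l:surv}(ii), we obtain
\begin{equation}\label{e:moment}
\int_0^{R_D}h(r^\alpha,x)r^{\alpha+\beta-1}dr\le C\int_0^\infty V(r,x)r^{\alpha+\beta-1}dr
\le C\,\E_x\sup_{s<\zeta}f(Y_s)\le Cf(x).
\end{equation}

Suppose that \eqref{e:fact} holds, and take $x,y,\rho$ as in \eqref{e:test}. By Theorem
\ref{t:2}(i), $\rp(t,x,y)\asymp tR_0^{-d-\alpha}\phi(\rho/R_0)$. Apply Proposition
\ref{p:lowk}, keeping only the times $s\le a^\alpha$ in $\pi_t$, for which $h(s,x)\ge c$. This
gives $p^\kappa(t,x,y)\ge ca^\alpha R_0^{-d-\alpha}\phi(a/R_0)$. Hence \eqref{e:fact} forces
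$$h(\rho^\alpha,x)\ge c\Big(\frac a\rho\Big)^\alpha\frac{\phi(a/R_0)}{\phi(\rho/R_0)},
\qquad a\le\rho\le R_0.$$
Insert this into \eqref{e:moment}. With $g(s):=s^\beta/\phi(s)$, we find that
$\int_u^1g(s)s^{-1}ds\le Cg(u)$ for $u\le\vt/2$. Since $g\asymp g(u)$ on $[u,2u]$, the function
$I(u):=\int_u^2g(s)s^{-1}ds$ is comparable to $g$ on $(0,1]$. Then
$-uI'(u)=g(u)\ge c_1I(u)$, so $I(su)\ge s^{-c_1}I(u)$ for $s,u\le1$. This means that
$\phi(su)\le Cs^{\beta+c_1}\phi(u)$, which contradicts the assumption that $\beta$ is the
lower Matuszewska index of $\phi$.
\end{proof}

\end{document}
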